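\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tod}{\stackrel{\mathcal{D}}{\longrightarrow}}

\begin{document}

\title{\bf Structural Breaks in Ordinal Pattern Dependence:\\ A Short Proof via Telescoping Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the limit theorem on which Schnurr and Dehling base their test for structural breaks in ordinal pattern dependence. Their assumptions are kept unchanged. The argument also yields the asymptotic normality of the frequency of coincident patterns and the consistency of the kernel variance estimator, and it covers weighted dependence.

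We construct a martingale from finitely many conditional expectations and then exchange the order of summation twice. Both times the inner sum telescopes. The first exchange gives a limiting martingale together with its variance. The second shows that this martingale stays uniformly close to the partial sums. No blocks or couplings are needed, and Doob's is the only maximal inequality.
\end{abstract}

\noindent{\it Keywords:} Ordinal patterns, change-point test, near epoch dependence, martingale approximation.

\section{Introduction}

Schnurr (2014) proposed to measure the co-movement of two time series by the frequency with which they show the same ordinal pattern. Schnurr and Dehling (2017) turned this into a CUSUM test for structural breaks. Their main result states that, in the absence of a break, the test statistic converges to a multiple of the supremum norm of a Brownian bridge. In this article we prove that result directly from textbook facts on martingales.

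The original proof shows that the indicators of coincident patterns are near epoch dependent, and leaves the rest to three outside results. These are Theorem 18.6.3 of Ibragimov and Linnik (1971), an invariance principle for the indicators, and, for the studentized statistics, the consistency theorem of De Jong and Davidson (2000). The invariance principle is used there without proof or reference, and it contains the difficulty. The indicators may depend on both the past and the future of the underlying process, and their dependence coefficients are only known to be summable in $L_1$. The classical martingale decomposition of Gordin (1969) asks for summability in $L_2$.

An invariance principle for bounded variables under $L_1$-summability is known. It is stated in Demers, Melbourne and Nicol (2020), Theorem 2.4, who refer to Dedecker and Rio (2000). The latter combine Lindeberg's method, blocking and a maximal inequality for dependent variables; cf.\ Merlev\`ede, Peligrad and Utev (2006), Section 4.1. Closest to our approach are the proofs by martingale approximation in Gordin and Peligrad (2011) and Galton and Melbourne (2022), which still need such a maximal inequality for the remainder. For non-adapted sequences see also Dedecker, Merlev\`ede and Voln\'y (2007).

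Two observations replace these tools. First, the inner product of two truncated martingale differences telescopes to a dominated series. A single passage to the limit therefore proves that the truncations converge in $L_2$ and identifies the variance (Lemma \ref{le:mart}). Second, if the truncation lag is $\varepsilon\sqrt n$, the triangle inequality is enough to bound the remainder (Lemma \ref{le:approx}). Past and future are treated at once, and no coboundary has to be constructed or estimated.

Our contribution is this argument; several of its ingredients are borrowed. The limiting martingale is that of Gordin (1969) and Heyde (1974), and its truncations are used by Galton and Melbourne (2022). Martingales which depend on the sample size occur in Wu and Woodroofe (2004), and Peligrad (2010) compares them with their limit by Doob's inequality, as we do. Cutting off the dependence near the scale $\sqrt n$, at the price of an $L_1$-error, is familiar from blocking arguments (cf.\ Doukhan, Massart and Rio (1995), Dedecker, Gou\"ezel and Merlev\`ede (2010)). The first half of Lemma \ref{le:theta} reproves Lemma 4.1 of Schnurr and Dehling (2017) by their idea.

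Section 2 contains the setting and the statements, and Section 3 their weighted versions. All proofs are collected in Section 4, and Section 5 concludes. The main result is Theorem \ref{th:main}, which is Theorem 2.7 of Schnurr and Dehling (2017). We also recover their Theorem 2.4 and Corollaries 2.6 and 2.8. These numbers refer to the arXiv version.

We write $\|\cdot\|_r$ for the $L_r$-norm, $\ip{U}{V}:=E(UV)$, and $[x]$ for the integer part of $x$. Intervals of indices are sets of integers.

\section{Methodology}

We recall the model and then state the limit theorems for the estimator and for the test.

\subsection{Definitions and Assumptions}

Fix an integer $h\geq1$. The \emph{ordinal pattern} $\Pi(x_0,\ldots,x_h)\in S_{h+1}$ lists the indices $0,\ldots,h$ by decreasing value of $x_j$, the larger index coming first in a tie. All we need is that it is determined by the signs of the differences $x_j-x_k$.

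Let $(Z_i)_{i\in\bbz}$ be a stationary process with values in a measurable space, and let $\cf_k^l$ be generated by the $Z_i$ with $k\leq i\leq l$. The \emph{coefficients of absolute regularity} are
\[
 \beta_m:=\sup\sum_{i,j}|P(A_i\cap B_j)-P(A_i)P(B_j)|,
\]
where $(A_i)$ and $(B_j)$ run through the finite partitions of the sample space in $\cf_{-\infty}^0$ and $\cf_{m+1}^\infty$, respectively. We make the following assumptions.
\begin{itemize}
\item[(A1)] $(X_i,Y_i)=f((Z_{i+j})_{j\in\bbz})$ for a measurable $\bbr^2$-valued function $f$, and there are measurable functions $f_m$ with
\[
 E\|(X_i,Y_i)-f_m(Z_{i-m},\ldots,Z_{i+m})\|\leq a_m,\qquad m\geq1.
\]
\item[(A2)] $\sum_{m\geq1}(\sqrt{a_m}+\beta_m)<\infty$.
\item[(A3)] For $1\leq j\leq h$, the distribution functions of $X_{1+j}-X_1$ and $Y_{1+j}-Y_1$ are Lipschitz continuous, say with constant $L$.
\end{itemize}
These are the assumptions of Schnurr and Dehling (2017). Their wording of (A3) formally includes $j=0$, which has to be omitted since that difference vanishes.

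\subsection{Asymptotic Distribution of the Estimator of $p$}

Put
\begin{equation}\label{eq:xi}
 \xi_i:=1_{\{\Pi(X_i,\ldots,X_{i+h})=\Pi(Y_i,\ldots,Y_{i+h})\}}.
\end{equation}
The probability of coincident patterns, its estimator and the centered partial sums are
\[
 p:=E\xi_1,\qquad \hat p_n:=\frac1n\sum_{i=1}^{n-h}\xi_i,\qquad U_k:=\sum_{i=1}^k(\xi_i-p).
\]
By $W$ we denote a standard Brownian motion.

\begin{theorem}\label{th:ip}
Assume (A1)--(A3). Then the series
\[
 \sigma^2:=\Var(\xi_1)+2\sum_{l=2}^\infty\Cov(\xi_1,\xi_l)
\]
converges absolutely, and $(U_{[n\lambda]}/\sqrt n)_{0\leq\lambda\leq1}\tod\sigma W$ in $D[0,1]$. In particular,
\[
 \sqrt n(\hat p_n-p)\tod N(0,\sigma^2).
\]
\end{theorem}

The variance is estimated by
\[
 \hat\sigma_n^2:=\frac1n\sum_{i,j=1}^{n-h}K\Big(\frac{i-j}{b_n}\Big)(\xi_i-\hat p_n)(\xi_j-\hat p_n).
\]
Like De Jong and Davidson (2000), we work with kernels that have an integrable Fourier transform.
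\begin{itemize}
\item[(K)] $K(x)=\int_\bbr\cos(tx)\psi(t)\,dt$ for a real integrable function $\psi$ with $\int\psi=1$. Moreover, $b_n\to\infty$ and $b_n/n\to0$.
\end{itemize}
The choice of Schnurr and Dehling (2017) is $K(x)=(1-|x|)^+$ and $b_n=\log n$. It satisfies (K) with $\psi(t)=(1-\cos t)/(\pi t^2)$.

\begin{theorem}\label{th:var}
Under (A1)--(A3) and (K), $\hat\sigma_n^2\to\sigma^2$ in probability.
\end{theorem}

\subsection{Structural Breaks}

The test for a change of $p$ is based on
\[
 T_n:=\frac1{\sqrt n}\max_{0\leq k\leq n-h}\Big|\sum_{i=1}^k(\xi_i-\hat p_n)\Big|.
\]

\begin{theorem}\label{th:main}
Under (A1)--(A3),
\[
 T_n\tod\sigma\sup_{0\leq\lambda\leq1}|W(\lambda)-\lambda W(1)|.
\]
\end{theorem}

Slutsky's lemma now gives the studentized versions.

\begin{corollary}\label{co:stud}
If (A1)--(A3) and (K) hold and $\sigma>0$, then
\[
 \frac{\sqrt n(\hat p_n-p)}{\hat\sigma_n}\tod N(0,1),\qquad
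 \frac{T_n}{\hat\sigma_n}\tod\sup_{0\leq\lambda\leq1}|W(\lambda)-\lambda W(1)|.
\]
\end{corollary}

\begin{remark}
The three theorems allow $\sigma=0$. In the corollary, the condition $\sigma>0$ is tacit in the original. It cannot be dropped, as the case $X=Y$ shows. The ratios may be defined arbitrarily on the event $\{\hat\sigma_n^2\leq0\}$, whose probability tends to zero.
\end{remark}

\section{Weighted Ordinal Pattern Dependence}

Schnurr and Dehling (2017) also give partial credit to patterns which are close but not equal, by means of a weight that decreases with their distance. Our proof does not depend on the form of this score.

\begin{theorem}\label{th:weighted}
Let $g:S_{h+1}\times S_{h+1}\to[0,1]$ be any function. Theorems \ref{th:ip}--\ref{th:main} and Corollary \ref{co:stud} remain true if \eqref{eq:xi} is replaced by
\begin{equation}\label{eq:g}
 \xi_i:=g\big(\Pi(X_i,\ldots,X_{i+h}),\Pi(Y_i,\ldots,Y_{i+h})\big).
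\end{equation}
\end{theorem}

\begin{remark}
Every real function on $S_{h+1}\times S_{h+1}$ is an affine image of such a $g$. By the Cram\'er--Wold device, the relative frequencies of all pairs of patterns are therefore jointly asymptotically normal. The plug-in estimators of the coincidence probability under independence and of the average weighted dependence are polynomials in these frequencies. Their asymptotic normality follows by the delta method, as in the original.
\end{remark}

\section{Proofs}

We take $\xi_i$ as in \eqref{eq:g}, so that Theorem \ref{th:weighted} is proved along with the rest. Assumptions (A1)--(A3) are in force throughout. We use two classical facts. Let $(d_i)_{i\in\bbz}$ be a stationary sequence of square integrable martingale differences, and let $M_k:=d_1+\cdots+d_k$.
\begin{itemize}
\item Doob's inequality: $\|\max_{k\leq n}|M_k|\,\|_2\leq2\sqrt n\,\|d_0\|_2$.
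\item Donsker's theorem for martingales: if $(d_i)$ is ergodic, then $(M_{[n\lambda]}/\sqrt n)_{0\leq\lambda\leq1}\tod\|d_0\|_2W$ in $D[0,1]$. See Billingsley (1999), Theorem 18.3; the case $d_0=0$ is trivial.
\end{itemize}

We may assume that $(Z_i)$ is the coordinate process on sequence space, with shift $\tau$. Then (A1) defines $(X_i,Y_i)$ for all $i\in\bbz$. Since $\beta_m\to0$, the shift is mixing on cylinder sets and hence ergodic. Put
\[
 \eta_i:=\xi_i-p,\qquad E_t:=E(\,\cdot\mid\cf_{-\infty}^t),\qquad \Delta_t:=E_t-E_{t-1}.
\]
Then $|\eta_i|\leq1$, the operators $E_t$ and $\Delta_t$ are orthogonal projections in $L_2$, and $(E_t\eta_j)\circ\tau^i=E_{t+i}\eta_{j+i}$. For a finite interval $I$ we write $\Delta_I:=\sum_{t\in I}\Delta_t$. This sum is zero if $I$ is empty, and otherwise it telescopes:
\begin{equation}\label{eq:tele}
 \Delta_{[a,b]}=E_b-E_{a-1}.
\end{equation}

Apart from ergodicity, the assumptions enter only through the first lemma.

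\begin{lemma}\label{le:theta}
The non-increasing sequence
\[
 \theta_m:=\sup_{t\geq m}\big(\|\eta_0-E_t\eta_0\|_1+\|E_{-t}\eta_0\|_1\big),\qquad m\geq0,
\]
is summable. Consequently, $m\theta_m\to0$.
\end{lemma}

\begin{proof}
Fix $m\geq1$. A prime indicates that each $(X_i,Y_i)$ has been replaced by $f_m(Z_{i-m},\ldots,Z_{i+m})$. Let $D$ be one of the $h(h+1)$ differences $X_j-X_k$ and $Y_j-Y_k$, where $0\leq k<j\leq h$. For every $\varepsilon>0$,
\[
 P(\sgn D\neq\sgn D')\leq P(|D|\leq\varepsilon)+P(|D-D'|>\varepsilon)\leq2L\varepsilon+2a_m/\varepsilon.
\]
If no sign changes, then $\xi_0=\xi_0'$. Taking the infimum over $\varepsilon$, we get
\[
 \|\xi_0-\xi_0'\|_1\leq\delta_m:=4h(h+1)\sqrt{La_m}.
\]

Let $t\geq2m+h$. Since $\xi_0'$ is $\cf_{-m}^{m+h}$-measurable, $\|\eta_0-E_t\eta_0\|_1\leq2\delta_m$. The variable $V:=\sgn E_{-t}\eta_0$ is $\cf_{-\infty}^{-2m-1}$-measurable. Both $V$ and $\xi_0'$ take finitely many values in $[-1,1]$, so the definition of $\beta_m$ gives $|\Cov(V,\xi_0')|\leq\beta_m$. Hence
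\[
 \|E_{-t}\eta_0\|_1=\Cov(V,\xi_0)\leq\beta_m+2\delta_m.
\]
Thus $\theta_{2m+h}\leq\beta_m+4\delta_m$, and the claim follows from (A2) and monotonicity.
\end{proof}

For each lag $m\geq1$ we define a stationary sequence of bounded martingale differences by
\[
 d_i^m:=\sum_{j=i-m}^{i+m}\Delta_i\eta_j,\qquad i\in\bbz.
\]

\begin{lemma}\label{le:mart}
The series $\sigma^2=\sum_{l\in\bbz}\ip{\eta_l}{\eta_0}$ converges absolutely. As $m\to\infty$, $d_0^m$ converges in $L_2$ to a variable $d_0$ with $\|d_0\|_2^2=\sigma^2$.
\end{lemma}

\begin{proof}
We first show that, uniformly in $t$,
\begin{equation}\label{eq:dom}
 |\ip{E_t\eta_j}{\eta_k}|\leq\theta_{[|j-k|/2]}.
\end{equation}
By symmetry and stationarity, we may take $j\geq k=0$. With $s:=[j/2]$ we have
\[
 \ip{E_t\eta_j}{\eta_0}=\ip{E_t\eta_j}{\eta_0-E_s\eta_0}+\ip{E_tE_s\eta_j}{\eta_0},
\]
because $E_s$ and $E_t$ commute. In absolute value, the first term is at most $\|\eta_0-E_s\eta_0\|_1$ and the second at most $\|E_s\eta_j\|_1=\|E_{s-j}\eta_0\|_1\leq\|E_{-s}\eta_0\|_1$. This proves \eqref{eq:dom}.

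Now we shift time by $-k$ and collect the terms with the same value of $l=j-k$:
\[
 \ip{d_0^m}{d_0^r}
 =\sum_{|j|\leq m,\,|k|\leq r}\ip{\Delta_0\eta_j}{\eta_k}
 =\sum_{|j|\leq m,\,|k|\leq r}\ip{\Delta_{-k}\eta_{j-k}}{\eta_0}
 =\sum_{l\in\bbz}\ip{\Delta_{J_l}\eta_l}{\eta_0},
\]
where $J_l:=[-r,r]\cap[l-m,l+m]$. By \eqref{eq:tele} and \eqref{eq:dom}, the $l$th term is bounded by $2\theta_{[|l|/2]}$, which is summable. As $m,r\to\infty$, the endpoints of $J_l$ tend to $\pm\infty$, so $\Delta_{J_l}\eta_l\to\eta_l$ in $L_1$ by \eqref{eq:tele} and Lemma \ref{le:theta}. By dominated convergence, the series for $\sigma^2$ converges absolutely and
\[
 \lim_{m,r\to\infty}\ip{d_0^m}{d_0^r}=\sigma^2.
\]
It follows that $\|d_0^m-d_0^r\|_2^2\to\sigma^2-2\sigma^2+\sigma^2=0$ and $\|d_0^m\|_2^2\to\sigma^2$.
\end{proof}

The variables $d_i:=d_0\circ\tau^i$ are the $L_2$-limits of the $d_i^m$, and so they form a stationary ergodic sequence of martingale differences. Let $M_k:=\sum_{i=1}^kd_i$ and $M_k^m:=\sum_{i=1}^kd_i^m$.

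\begin{lemma}\label{le:approx}
$E\max_{k\leq n}|U_k-M_k|=o(\sqrt n)$.
\end{lemma}

\begin{proof}
Exchanging the order of summation gives
\[
 U_k-M_k^m=\sum_{j=1-m}^{k+m}\big(1_{\{1\leq j\leq k\}}\,\eta_j-\Delta_{[1,k]\cap[j-m,j+m]}\,\eta_j\big).
\]
By \eqref{eq:tele}, every term is bounded by $3$, and for $m<j\leq k-m$ the $j$th term equals
\[
 \rho_j:=\eta_j-E_{j+m}\eta_j+E_{j-m-1}\eta_j.
\]
This variable does not depend on $k$, and $\|\rho_j\|_1\leq\theta_m$. There are at most $4m$ other terms, so
\[
 \max_{k\leq n}|U_k-M_k^m|\leq12m+\sum_{j=1}^n|\rho_j|.
\]
Together with Doob's inequality for $M_k^m-M_k$, this yields for all $m$ and $n$
\[
 \frac1{\sqrt n}E\max_{k\leq n}|U_k-M_k|\leq\frac{12m}{\sqrt n}+\sqrt n\,\theta_m+2\|d_0^m-d_0\|_2.
\]
Choose $m=\lceil\varepsilon\sqrt n\,\rceil$ and let $n\to\infty$. Since $\sqrt n\,\theta_m\leq m\theta_m/\varepsilon\to0$, the right-hand side tends to $12\varepsilon$, and $\varepsilon>0$ is arbitrary.
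\end{proof}

\begin{proof}[Proof of Theorems \ref{th:ip} and \ref{th:main}]
Put $W_n(\lambda):=U_{[n\lambda]}/\sqrt n$. Lemmas \ref{le:mart} and \ref{le:approx} and Donsker's theorem for martingales give $W_n\tod\sigma W$. Since $|n(\hat p_n-p)-U_n|\leq h$, Theorem \ref{th:ip} follows.

By the same bound, $\sum_{i=1}^k(\xi_i-\hat p_n)$ differs from $B_k:=U_k-(k/n)U_n$ by at most $h$. Moreover, $|B_k|\leq2h$ for $n-h<k\leq n$, and $B_{[n\lambda]}$ differs from $U_{[n\lambda]}-\lambda U_n$ by at most $1$. Hence
\[
 \Big|T_n-\sup_{0\leq\lambda\leq1}|W_n(\lambda)-\lambda W_n(1)|\Big|\leq\frac{3h+1}{\sqrt n}.
\]
The map $x\mapsto\sup_\lambda|x(\lambda)-\lambda x(1)|$ on $D[0,1]$ is continuous at every continuous path, so the continuous mapping theorem gives Theorem \ref{th:main}.
\end{proof}

The main theorem is now proved. The same martingale differences also handle the variance estimator.

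\begin{proof}[Proof of Theorem \ref{th:var}]
The assertion $\hat\sigma_n^2\to\sigma^2\int\psi$ is linear in $\psi$. Splitting $\psi$ into its positive and negative parts and normalizing, we may assume that it is a probability density. Then $|K|\leq1$, and
\[
 |u|_n^2:=\frac1n\sum_{j,k=1}^{n-h}K\Big(\frac{j-k}{b_n}\Big)u_ju_k
 =\frac1n\int\Big|\sum_{j=1}^{n-h}u_je^{\mathrm{i}jt/b_n}\Big|^2\psi(t)\,dt
\]
defines a seminorm on real sequences. As $K$ vanishes at infinity by the Riemann--Lebesgue lemma and $b_n=o(n)$, we have $c_n:=\sum_{|l|<n}|K(l/b_n)|=o(n)$. Fix $m$ and put $R_i:=\eta_i-d_i^m$. The constant sequence $1$ has seminorm at most $\sqrt{c_n}$, and therefore
\begin{equation}\label{eq:tri}
 \big|\hat\sigma_n-|d^m|_n\big|\leq|R|_n+\sqrt{c_n}\,|\hat p_n-p|.
\end{equation}
The last term tends to zero in probability by Theorem \ref{th:ip}.

The diagonal part of $|d^m|_n^2$ tends to $\|d_0^m\|_2^2$ by the ergodic theorem. The remaining part is
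\[
 \frac2n\sum_{j=1}^{n-h}d_j^m\sum_{k=1}^{j-1}K\Big(\frac{j-k}{b_n}\Big)d_k^m.
\]
Both sums have orthogonal terms, so its second moment is at most $4\|d_0^m\|_\infty^4\,c_n/n\to0$. Thus $|d^m|_n\to\|d_0^m\|_2$ in probability.

Finally, the numbers $\ip{\eta_l}{d_0^m}=\ip{\Delta_0\eta_l}{d_0^m}$, $l\in\bbz$, are absolutely summable by \eqref{eq:dom}, and their sum is $\lim_r\ip{d_0^r}{d_0^m}=\ip{d_0}{d_0^m}$. Hence the covariances $\ip{R_l}{R_0}$ are absolutely summable, with sum $\sigma^2-2\ip{d_0}{d_0^m}+\|d_0^m\|_2^2=\|d_0-d_0^m\|_2^2$. By dominated convergence,
\[
 E|R|_n^2=\sum_{|l|<n-h}\frac{n-h-|l|}{n}K\Big(\frac l{b_n}\Big)\ip{R_l}{R_0}\longrightarrow\|d_0-d_0^m\|_2^2.
\]
Let first $n\to\infty$ and then $m\to\infty$ in \eqref{eq:tri}. Markov's inequality and Lemma \ref{le:mart} give $\hat\sigma_n\to\sigma$ in probability.
\end{proof}

\section{Conclusion}

We have derived the limit law of the Schnurr--Dehling test, under its original assumptions, from one estimate on ordinal patterns and two telescoping sums. The boundedness of the pattern scores is what keeps the proof short. It lets $L_1$-coefficients control inner products in Lemma \ref{le:mart}, and it makes the boundary terms in Lemma \ref{le:approx} negligible.

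Absolute regularity was used only for ergodicity and for one covariance of bounded variables. The proof therefore remains valid if $\beta_m$ is replaced in (A2) by the strong mixing coefficient $\alpha_m$, since that covariance is at most $4\alpha_m$.

\end{document}
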